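\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\ham}{\mathsf{ham}}
\newcommand{\match}{\mathsf{match}}
\newcommand{\Mis}{\mathit{Mis}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\newcommand{\defproblem}[3]{
  \vspace{2mm}
  \noindent\fbox{\begin{minipage}{0.96\textwidth}
  \textsc{#1}\\
  {\bf Input:} #2\\
  {\bf Output:} #3
  \end{minipage}}
  \vspace{2mm}
}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\title{The complexity of pattern matching with mismatches\\ in 2D-strings and in higher dimensions}
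\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $k$-mismatch problem we look for all places where a pattern of size $M$ occurs in a text of size $N$ with at most $k$ wrong letters. For 1D-strings it can be solved in $\tO(N+Nk/\sqrt M)$ time (Gawrychowski and Uznański, \emph{ICALP} 2018). Periodicity is harder to exploit in 2D-strings. For an $m\times m$ pattern and an $n\times n$ text, Ellert et al.\ (\emph{SODA} 2025) improved the long-standing $\cO(kn^2)$ bound to $\tO(n^2+n^2k^{5/4}/m)$. We close the gap between one and two dimensions with an algorithm that works in $\tO(n^2+n^2k/m)$ time.

More generally, for every fixed dimension $d\ge2$ and for box-shaped patterns with arbitrary side lengths, we solve the problem deterministically in $\tO(N+Nk^{1/2+1/d}/M^{1/d})$ time. The main tools are a periodicity lemma for approximate periods, valid in every dimension, and a decomposition that isolates the effect of the boundary of the pattern.

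Finally, we prove a matching conditional lower bound for every $d\ge2$. A polynomial improvement for cubic patterns would beat the classic bound for text-to-pattern Hamming distances in 1D-strings, and a combinatorial one would refute the combinatorial Boolean matrix multiplication conjecture. In this sense the problem has the same complexity in dimensions one and two, and becomes harder with each further dimension.
\end{abstract}

\section{Introduction}

Two overlapping occurrences of a pattern force it to have a period. For this reason, fast pattern matching algorithms are usually built on structural results about periods, the first of which was the lemma of Fine and Wilf~\cite{FW}. In two dimensions, the classification of periodic arrays by Amir and Benson~\cite{AB98} led to alphabet-independent linear-time exact matching~\cite{ABF,GP}.

Later work on 2D periodicity concentrated on repetitions, namely quartics~\cite{ApB} and 2D-runs~\cite{ALMS}. Charalampopoulos, Radoszewski, Rytter, Waleń and Zuba~\cite{CRRWZ} proved that the numbers of 2D-runs and of distinct quartics are quasi-linear in the size of the array, and named 2D pattern matching as the intended area of application; see~\cite{GGL,CGG} for subsequent bounds. These results say that \emph{exact} periodicity in 2D is as tame as in 1D, up to logarithmic factors. We ask whether this is also true of \emph{approximate} periodicity. The standard test for this question is the $k$-mismatch problem.

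Let $M$ and $N$ be the numbers of cells of the pattern and of the text, and let $\tO$ hide factors polylogarithmic in $N$. For 1D-strings, the bounds $\tO(Nk)$~\cite{LV} and $\tO(N\sqrt M)$~\cite{Abr} were followed by $\tO(N\sqrt k)$~\cite{ALP} and $\tO(N+Nk^2/M)$~\cite{CFPSS}. Gawrychowski and Uznański~\cite{GU} obtained $\tO(N+Nk/\sqrt M)$, together with a matching conditional lower bound for combinatorial algorithms. The underlying structure is also well understood: a pattern either has few approximate occurrences or is close to a periodic string~\cite{BKW,CKW}.

The 2D problem goes back to Krithivasan and Sitalakshmi~\cite{KS}. In 1991 Amir and Landau~\cite{AL} solved it in $\cO(Nk)$ time in every fixed dimension. One can also flatten the pattern to a 1D-string with don't care symbols and use algorithms such as those of~\cite{Abr,NR}. None of these bounds is quasi-linear when $k$ is polynomial in $M$. The first such bound was given by Ellert, Gawrychowski, Górkiewicz and Starikovskaya~\cite{EGGS}. For an $m\times m$ pattern and an $n\times n$ text their algorithm takes $\tO(n^2+n^2k^{5/4}/m)$ time. This is quasi-linear for $k=\cO(m^{4/5})$, whereas the 1D bound suggests $k=\cO(m)$. To our knowledge it has not been improved, and nothing similar is known in three or more dimensions.

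\paragraph{Our Results:}
\begin{itemize}
\item We prove a periodicity lemma for approximate periods in any dimension. In its simplest form it says that if more than $8\kappa$ short vectors are periods of an array up to $\kappa$ mismatches each, then changing $2\kappa$ cells makes all of them exact periods away from the boundary {\bf (Section~\ref{sec:per})}.
\item For every fixed $d\ge2$, we solve the $d$-dimensional $k$-mismatch problem deterministically in time
\[\tO\Big(N+N\cdot\frac{k^{1/2+1/d}}{M^{1/d}}\Big).\]
This is quasi-linear for $k=\cO(M^{2/(d+2)})$. For 2D-strings of any aspect ratio it equals the 1D bound $\tO(N+Nk/\sqrt M)$ {\bf (Sections~\ref{sec:guard} and~\ref{sec:alg})}.
\item We show that for cubic patterns this running time is optimal up to subpolynomial factors among combinatorial algorithms, in every dimension $d\ge2$, under the Boolean matrix multiplication conjecture. A polynomial improvement by any algorithm would also improve the $\tO(N\sqrt M)$ bound of~\cite{Abr} for sufficiently long 1D texts {\bf (Section~\ref{sec:lower})}.
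\end{itemize}

We keep the outline of~\cite{CFPSS,GU,EGGS}: filter the positions by Karloff's method~\cite{Kar}, check them one by one if few remain, and use periodicity otherwise. The new part is the periodic case. Instead of cutting the arrays into lattice tiles as in~\cite{EGGS}, we recover a periodic array by a majority vote, adapting the self-correction argument of Blum, Luby and Rubinfeld~\cite{BLR}. The vote needs a margin around the region where it is applied. We obtain margins from a decomposition in the spirit of Whitney~\cite{Whi}, and the size of this decomposition determines the exponent $1/2+1/d$.

\section{Preliminaries}\label{sec:prelim}

The dimension $d\ge2$ is fixed, and the factors hidden by $\cO$ and $\tO$ may depend on it. We work in the word RAM model. Letters are integers with $\cO(\log N)$ bits.

\paragraph{Boxes.}
We write $[a,b]$ for the set of integers between $a$ and $b$ inclusive. A \emph{box} is a product of $d$ non-empty intervals, and its \emph{sides} are the sizes of these intervals. For $A,B\subseteq\ZZ^d$ we let $A+B=\{a+b: a\in A,\ b\in B\}$. A box $D=\prod_i[-\delta_i,\delta_i]$ is called \emph{centered}. For such a box and an integer $j\ge1$ we put $jD=\prod_i[-j\delta_i,j\delta_i]$.

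\paragraph{$d$D-Strings.}
A \emph{$d$D-string}, or an \emph{array}, $X$ assigns a letter $X[x]$ to each cell $x$ of a box, called its \emph{domain}. A \emph{subarray} is a restriction of $X$ to a box, possibly translated. For a letter $c$ we let $X_c[x]=1$ if $X[x]=c$, and $X_c[x]=0$ otherwise. For $g\in\ZZ^d$ we define
\[\Mis(X,g)=\{x : x \text{ and } x+g \text{ are in the domain of } X \text{ and } X[x]\ne X[x+g]\}.\]
The vector $g$ is a \emph{$\kappa$-period} of $X$ if $|\Mis(X,g)|\le\kappa$.

The pattern $P$ has domain $R=\prod_i[0,m_i-1]$ and the text $T$ has domain $\prod_i[0,n_i-1]$, where $n_i\ge m_i$. Their sizes are $M=\prod_i m_i\ge2$ and $N=\prod_i n_i$. A \emph{shift} is a vector $q$ such that the \emph{window} $R+q$ lies in the domain of $T$. For a box $B\subseteq R$ we put
\[\ham_B(q)=|\{x\in B: P[x]\ne T[x+q]\}|,\qquad \ham(q)=\ham_R(q).\]
A shift $q$ is a \emph{$k$-mismatch occurrence} if $\ham(q)\le k$.

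\defproblem{$k$-Mismatch}{$d$D-strings $P$ and $T$, and an integer $k\in[1,M]$.}{The value $\min(\ham(q),k+1)$ for every shift $q$.}

\paragraph{Standard tools.}
The \emph{correlation} of finitely supported functions $u,v\colon\ZZ^d\to\ZZ$ is defined as $(u\star v)(g)=\sum_x u(x)v(x+g)$. By writing the arrays row by row with padding, it reduces to a single polynomial multiplication.

\begin{fact}[see~\cite{FP}]\label{fct:fft}
Suppose that $u$ and $v$ take values in $\{-1,0,1\}$ and are supported on boxes whose $i$th sides are $\cO(s_i)$. Then $u\star v$ can be computed in $\tO(s_1\cdots s_d)$ time.
\end{fact}

The next two lemmas are multidimensional forms of known techniques. We include their short proofs.

\begin{lemma}[cf.~\cite{LV,EGGS}]\label{lem:list}
After $\tO(N)$-time preprocessing, the mismatches between any two subarrays of $P$ or $T$ with the same sides can be listed in $\tO(1+e)$ time, where $e$ is their number.
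\end{lemma}
\begin{proof}
We build the Dictionary of Basic Factors~\cite{CR}, as in~\cite{CRRWZ}. By repeated doubling and sorting it gives consistent identifiers to all $\cO(N\log^dN)$ subarrays whose sides are powers of two. Every subarray is covered by $2^d$ of these, one at each corner, so equality of two subarrays can be tested in $\cO(1)$ time.

If the two given subarrays differ and are not single cells, we halve them along a longest side and recurse. The recursion has depth $\cO(\log N)$ and branches only at boxes that contain a mismatch.
\end{proof}

\begin{lemma}[cf.~\cite{Kar}]\label{lem:filter}
In $\tO(N)$ time one can compute a set $Q$ of shifts that contains all $k$-mismatch occurrences and satisfies $\ham(q)\le2k$ for all $q\in Q$.
\end{lemma}
\begin{proof}
Suppose that letters have $b$ bits, and take a prime $p\in[2b,4b]$. We view a letter as a polynomial over $\mathbb F_p$ whose coefficients are its bits. Two different letters agree at fewer than $p/2$ points. For each $a\in\mathbb F_p$ we replace all letters by their values at $a$ and compute the Hamming distances at all shifts using $p$ correlations. At a shift $q$, the average of these distances over $a$ is between $\ham(q)/2$ and $\ham(q)$. We put $q$ in $Q$ if the average is at most $k$.
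\end{proof}

We also need a classic result on rearranging sums of vectors.

\begin{lemma}[Steinitz Lemma, in the form of~\cite{GS}]\label{lem:steinitz}
In a real normed space of dimension at most $d$, every finite sequence of vectors of norm at most $1$ with sum zero can be reordered so that all its prefix sums have norm at most $d$.
\end{lemma}

\section{A Periodicity Lemma for Approximate Periods}\label{sec:per}

In this section we show that an array with many short approximate periods is close to an array in which all of them are exact, once a few letters are erased. We begin with an auxiliary lemma.

\begin{lemma}\label{lem:gen}
Let $G$ be a subset of a centered box $D$. There is a set $G_1\subseteq G$ of size $\cO(\log(2|D|))$ that generates the same subgroup of $\ZZ^d$ as $G$. It can be found in time $|G|$ times a polylogarithm of $|D|$.
\end{lemma}
\begin{proof}
We scan $G$ and keep each vector that is not an integer combination of those kept earlier. Suppose that $t\ge1$ vectors are kept. Their $2^t$ subsets have different sums. Indeed, if two subsets had the same sum, the last vector of their symmetric difference would be an integer combination of earlier ones. All these sums lie in $tD$, so $2^t\le t^d|D|$, which gives $t=\cO(\log(2|D|))$.

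Each test is a system of linear equations over the integers whose bit size is polylogarithmic in $|D|$. Such systems can be solved in polynomial time~\cite{KB}.
\end{proof}

Let $\bot$ be a new letter. For a set $H$ of letters, $X^H$ denotes the array $X$ with every letter from $H$ replaced by $\bot$.

\begin{theorem}\label{thm:per}
Let $B$ be a box, $D$ a centered box, and $X$ an array with domain $B+(2d+2)D$. Let $G\subseteq D$ be a set of $\kappa$-periods of $X$, where $\kappa\ge1$, and let $h\in[1,|G|]$. Then there exist a set $H$ of letters and an array $Z$ with domain $B+D$ such that:
\begin{enumerate}[(a)]
\item $|H|=\cO(\frac{\kappa}{h}\log(2|D|))$, and $H=\emptyset$ if $h>8\kappa$;
\item $Z[x+g]=Z[x]$ for all $x\in B$ and $g\in G$;
\item $Z$ and $X^H$ differ in at most $2\kappa$ cells of $B+D$.
\end{enumerate}
If $X$ is a subarray of $T$, then after the preprocessing of Lemma~\ref{lem:list} we can compute $H$ and $Z$ in $\tO(|B+D|+h\kappa)$ time.
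\end{theorem}
\begin{proof}
Let $G_0$ be any $h$-element subset of $G$, and let $G_1$ be given by Lemma~\ref{lem:gen}. For a letter $c$ and $g\in G$ we put $e_c(g)=|\Mis(X_c,g)|$. Each mismatch of $X$ involves two letters, so
\[e_c(g)\le\kappa\qquad\text{and}\qquad\sum_c e_c(g)\le2\kappa.\]
We call $c$ \emph{light} if
\begin{equation}\label{eq:light}
\frac1h\sum_{g\in G_0}e_c(g)<\frac h8\qquad\text{and}\qquad e_c(g)<\frac h8\ \text{ for all } g\in G_1.
\end{equation}
Let $H$ consist of the letters that are not light. Each of the $|G_1|+1$ inequalities in~\eqref{eq:light} fails for at most $16\kappa/h$ letters, and none fails if $h>8\kappa$. This proves (a).

Let $Y=B+2dD$. For $x\in Y$ we define
\[f_c(x)=\frac1h\sum_{g\in G_0}X_c[x+g].\]
We set $Z[x]=c$ if $c$ is light and $f_c(x)>1/2$. There is at most one such letter, and if there is none we set $Z[x]=\bot$. This defines $Z$ on all of $Y$; at the end we restrict it to $B+D$. The key point is that the vote is not close at \emph{any} cell.

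\begin{claim}\label{cl:gap}
If $c$ is light and $x\in Y$, then $f_c(x)<1/4$ or $f_c(x)>3/4$.
\end{claim}
\begin{proof}
Choose $g,g'\in G_0$ independently and uniformly at random. The cells $x+g$, $x+g'$ and $x+g+g'$ lie in the domain of $X$. For fixed $g'$, the cell $x+g$ is uniformly distributed over $h$ different cells, of which at most $e_c(g')$ belong to $\Mis(X_c,g')$. Averaging over $g'$ and using~\eqref{eq:light}, we get
\[\Pr\big[X_c[x+g]\ne X_c[x+g+g']\big]<1/8.\]
The same holds with the roles of $g$ and $g'$ exchanged. Hence
\[2f_c(x)(1-f_c(x))=\Pr\big[X_c[x+g]\ne X_c[x+g']\big]<1/4.\]
For $1/4\le f_c(x)\le3/4$ the left-hand side would be at least $3/8$.
\end{proof}

\begin{claim}\label{cl:step}
If $g\in G_1$ and $x,x+g\in Y$, then $Z[x]=Z[x+g]$.
\end{claim}
\begin{proof}
Let $c$ be light. We have $X_c[x+g']\ne X_c[x+g'+g]$ for at most $e_c(g)<h/8$ vectors $g'\in G_0$. Thus $|f_c(x)-f_c(x+g)|<1/8$. By Claim~\ref{cl:gap}, the two values are on the same side of $1/2$.
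\end{proof}

We now prove (b). Let $x\in B$ and $g\in G$. We write $g$ as a sum of vectors from $G_1\cup(-G_1)$, with repetitions, and append $-g$. This gives a sequence of vectors from $D$ with sum zero. We apply Lemma~\ref{lem:steinitz} in the linear span of $D$, with the norm whose unit ball is the convex hull of $D$. After reordering, all prefix sums lie in $dD$.

Next we rotate the sequence so that the appended vector $-g$ comes last. Every new prefix sum is a difference of two old ones, so it lies in $2dD$. We obtain a walk from $x$ to $x+g$ that stays in $Y$ and whose steps belong to $G_1\cup(-G_1)$. By Claim~\ref{cl:step}, $Z$ is constant along this walk.

For (c), call a cell \emph{suspicious} if it belongs to at least $h/2$ of the sets $\Mis(X,g)$ with $g\in G_0$. These sets have total size at most $h\kappa$, so there are at most $2\kappa$ suspicious cells. If $x\in Y$ is not suspicious and $c=X[x]$, then $f_c(x)>1/2$. Hence $Z[x]=c$ if $c$ is light, and $Z[x]=\bot$ otherwise. In both cases $Z[x]=X^H[x]$.

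It remains to give the algorithm. We compute $G_1$, noting that $|G|\le|B+D|$. We then list $\Mis(X,g)$ for all $g\in G_0\cup G_1$ in $\tO(h\kappa)$ time by Lemma~\ref{lem:list}. Sorting the lists by letters yields $H$, and sorting them by cells yields the suspicious cells. Finally, we copy $X^H$ to $Z$ and evaluate the vote directly at each suspicious cell of $B+D$, in $\tO(h)$ time per cell.
\end{proof}

Taking $h=|G|$, and replacing $\bot$ in $Z$ by any fixed letter, gives the form stated in the introduction.

\begin{corollary}
In the setting of Theorem~\ref{thm:per}, if $|G|>8\kappa$, then one can change at most $2\kappa$ cells of $X$ so that $X[x+g]=X[x]$ for all $x\in B$ and $g\in G$.
\end{corollary}

\section{Computing Distances for Guarded Pairs}\label{sec:guard}

From now on $Q$ is the set from Lemma~\ref{lem:filter}, and we assume that the preprocessing of Lemma~\ref{lem:list} has been done. Our task is to compute $\ham(q)$ for $q\in Q$. We split it into subproblems, each consisting of a box of the pattern and a box of shifts. Theorem~\ref{thm:per} applies when the part of the text used by a subproblem lies well inside a single window of $Q$.

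\begin{definition}
Let $B\subseteq R$ be a box, and let $S$ be a box whose sides $s_1,\ldots,s_d$ are at least the corresponding sides of $B$. Put $D_S=\prod_i[-(s_i-1),s_i-1]$. The pair $(B,S)$ is \emph{guarded} if there is a shift $q^*\in Q$, called a \emph{guard}, such that
\[B+S+(2d+2)D_S\subseteq R+q^*.\]
\end{definition}

The guard does not have to belong to $S$. This freedom will let us handle a box $B$ near the boundary of the pattern together with a much larger box $S$.

\begin{lemma}\label{lem:core}
Let $(B,S)$ be a guarded pair and $V=|S|$. The values $\ham_B(q)$ for all $q\in Q\cap S$ can be computed in $\tO(V+\min(k,V)\sqrt V)$ time.
\end{lemma}
\begin{proof}
Let $D=D_S$, $h=\lceil\sqrt V\rceil$ and $\kappa=\min(8k,|B+(2d+2)D|)$. The box $B+(2d+2)D$ has sides $\cO(s_i)$, so $\kappa=\cO(\min(k,V))$. Moreover, $\ham_B(q)\le\kappa$ for all $q\in Q$.

If $|Q\cap S|<h$, we use Lemma~\ref{lem:list} for each shift separately, in $\tO(h\kappa)$ total time. Otherwise we fix $q_0\in Q\cap S$ and put
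\[G=\{q-q_0: q\in Q\cap S\}\subseteq D,\qquad X[x]=T[x+q_0]\ \text{ for } x\in B+(2d+2)D.\]
The array $X$ is a subarray of the window of a guard $q^*$.

\begin{claim}
Every $g\in G$ is a $\kappa$-period of $X$.
\end{claim}
\begin{proof}
Let $g=q-q_0$ with $q\in Q$. Suppose that $x$ and $x+g$ lie in the domain of $X$, and put $y=x+q_0-q^*$. Then $y,y+g\in R$. Consider the chain
\[X[x]=T[y+q^*]\ \sim\ P[y]\ \sim\ T[y+q]=T[y+g+q_0]\ \sim\ P[y+g]\ \sim\ T[y+g+q^*]=X[x+g].\]
The four signs $\sim$ compare the pattern with the text at the shifts $q^*$, $q$, $q_0$ and $q^*$, all of which are in $Q$. So each of them is an equality for all but at most $2k$ cells $x$, and $|\Mis(X,g)|\le8k$. The size of the domain of $X$ is also an upper bound.
\end{proof}

We apply Theorem~\ref{thm:per} and obtain $H$ and $Z$ in $\tO(V+\kappa\sqrt V)$ time. For $g\in G$ we have
\[|B|-\ham_B(q_0+g)=\sum_c\sum_{x\in B}P_c[x]\,X_c[x+g],\]
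where $c$ ranges over the original alphabet. For each $c\in H$ we compute the inner sums by Fact~\ref{fct:fft}. This takes $\tO(|H|V)=\tO(\kappa\sqrt V)$ time in total.

For $c\notin H$ we define $\varphi_c=P_c-Z_c$ on $B$ and $\psi_c=X_c-Z_c$ on $B+D$, and extend both functions by zeros. Let $a_c$ and $b_c$ be the sizes of their supports. Theorem~\ref{thm:per}(c) gives $\sum_{c\notin H}b_c\le4\kappa$. Since $P$ and $X$ differ in at most $\kappa$ cells of $B$, we also have $\sum_{c\notin H}a_c\le6\kappa$. All the supports can be listed in $\tO(V)$ time by scanning the arrays.

By Theorem~\ref{thm:per}(b), $Z_c[x]=Z_c[x+g]$ for $x\in B$ and $g\in G$. Therefore
\begin{align*}
P_c[x]\,X_c[x+g]&=P_c[x]\,Z_c[x]+P_c[x]\,\psi_c[x+g]\\
&=P_c[x]\,Z_c[x]+Z_c[x+g]\,\psi_c[x+g]+\varphi_c[x]\,\psi_c[x+g].
\end{align*}
We sum each of the three terms over $x\in B$ and $c\notin H$.
\begin{itemize}
\item The first sum does not depend on $g$ and is computed by one scan of $B$.
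\item The second sum is the correlation of the indicator of $B$ with the single function $\sum_{c\notin H}Z_c\psi_c$, whose values are $0$ and $-1$. It is computed in $\tO(V)$ time by Fact~\ref{fct:fft}.
\item The third sum is $\sum_{c\notin H}(\varphi_c\star\psi_c)(g)$. As in~\cite{Abr,GU}, we enumerate all pairs of elements of the two supports if $a_cb_c\le V$, and use Fact~\ref{fct:fft} otherwise. The results are accumulated in one array of size $\cO(V)$. Up to logarithmic factors, the cost is
\[\sum_{c\notin H}\min(a_cb_c,V)\le\sum_{c\notin H}\sqrt{Va_cb_c}\le\sqrt V\sum_{c\notin H}\frac{a_c+b_c}2\le5\kappa\sqrt V.\]
\end{itemize}
The total time is $\tO(V+\kappa\sqrt V)$, as required.
\end{proof}

\section{Algorithm for the $k$-Mismatch Problem}\label{sec:alg}

We now cover $R\times Q$ by few guarded pairs. Let $C=2d+3$. First we cut the pattern into boxes that become thinner towards its boundary. The \emph{halves} of $[0,m-1]$ are its first $\lceil m/2\rceil$ and its last $\lfloor m/2\rfloor$ elements. An interval $I\subseteq[0,m-1]$ is \emph{regular} if it lies in one half, its size $r$ is a power of two, and
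\[I+[-C(r-1),C(r-1)]\subseteq[0,m-1].\]
A box $\prod_iI_i\subseteq R$ is \emph{regular} if each $I_i$ is regular in $[0,m_i-1]$.

\begin{lemma}\label{lem:regular}
A partition of $R$ into $\cO(\log^dM)$ regular boxes can be computed in $\tO(1)$ time.
\end{lemma}
\begin{proof}
By symmetry and by taking products, it is enough to partition $[0,w-1]$, for $w\le\lceil m/2\rceil$, into $\cO(\log(2m))$ intervals that are regular in $[0,m-1]$. We proceed from left to right. If $a$ is the first uncovered position, we take the interval $[a,a+r-1]$, where $r$ is the largest power of two such that $C(r-1)\le a$ and $r\le w-a$. This interval is regular, because $a+r-1+C(r-1)\le2(w-1)\le m-1$.

By the maximality of $r$, we have $r>a/(2C)$ or $r>(w-a)/2$. So every step multiplies $a$ by more than $1+1/(2C)$ or halves $w-a$. Since $a\ge1$ after the first step, there are $\cO(\log(2m))$ steps.
\end{proof}

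For a regular box $B$, a grid of boxes of volume $V$ would give about $M/V$ subproblems. The next lemma shows that a much smaller number suffices for each $V$, as if only the boxes on a hypersurface were needed.

\begin{lemma}\label{lem:cover}
Assume that $n_i<2m_i$ for all $i$, and let $B$ be a regular box. In $\tO(M)$ time one can cover $Q$ by pairwise disjoint boxes $S$ such that all pairs $(B,S)$ are guarded. These boxes form $\cO(\log M)$ groups. The boxes in one group have the same volume $V=\cO(M)$, and their number is $\cO((M/V)^{1-1/d})$.
\end{lemma}
\begin{proof}
Let $B=\prod_iI_i$ and $r_i=|I_i|$. Reflecting both $P$ and $T$ in a coordinate reflects the set of shifts and preserves guarded pairs. Hence we may assume that $\max I_i\le(m_i-1)/2$ for all $i$. Let $\mu_i$ be the power of two with $m_i\le\mu_i<2m_i$. All shifts lie in the box $\prod_i[0,\mu_i-1]$.

For $t=1,2,4,\ldots$ we partition this box into a grid of \emph{$t$-tiles} with sides
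\[s_i=\max(r_i,\mu_i/t).\]
All sides are powers of two, so every $t$-tile is a union of at most $2^d$ $(2t)$-tiles. Let $K_t$ be the number of $t$-tiles. There are at most $t$ of them along each coordinate, so $K_t\le t^d$. A tile is \emph{occupied} if it intersects $Q$.

Fix $t$. We call a coordinate $i$ \emph{active} if $\mu_i/t>r_i$. Along an active coordinate there are exactly $t$ tiles. If no coordinate is active, we declare all occupied tiles \emph{safe}.

Otherwise, let $v$ be the vector with $v_i=s_i$ for active $i$ and $v_i=0$ for the remaining $i$. A \emph{diagonal} is a maximal sequence of tiles of the form $S,S+v,S+2v,\ldots$; it has at most $t$ elements. We cut every diagonal into at most $8$ \emph{segments}, each consisting of at most $\lceil t/8\rceil$ consecutive tiles. An occupied tile is \emph{safe} if at least $C$ occupied tiles precede it in its segment.

\begin{claim}\label{cl:safe}
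If a tile $S$ is safe, then $(B,S)$ is guarded.
\end{claim}
\begin{proof}
Suppose first that no coordinate is active, so that $s_i=r_i$ for all $i$. Take any $q^*\in Q\cap S$. Then $S-q^*\subseteq D_S$, and $B+CD_S\subseteq R$ because $B$ is regular. Hence $q^*$ is a guard.

Otherwise, the first occupied tile in the segment of $S$ is $S-\lambda v$ for an integer $\lambda$ with $C\le\lambda\le t/8$. Take $q^*\in Q$ in that tile. Then $S-q^*\subseteq\lambda v+D_S$, so it suffices to check that
\[B+\lambda v+CD_S\subseteq R.\]
In an inactive coordinate this follows from the regularity of $B$. In an active coordinate $i$, the smallest value on the left is at least $\lambda s_i-C(s_i-1)\ge0$. Since $\lambda s_i\le\mu_i/8<m_i/4$, the largest value is at most
\[\frac{m_i-1}2+\lambda s_i+C(s_i-1)\le\frac{m_i-1}2+2\lambda s_i-C<m_i-1.\qedhere\]
\end{proof}

\begin{claim}\label{cl:unsafe}
The number of occupied $t$-tiles that are not safe is $\cO(K_t^{1-1/d})$.
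\end{claim}
\begin{proof}
We may assume that some coordinate is active. A diagonal contains at most $8C$ occupied tiles that are not safe. The first tile of a diagonal is the first one along some active coordinate, and for each active coordinate there are $K_t/t$ such tiles. So there are at most $dK_t/t\le dK_t^{1-1/d}$ diagonals.
\end{proof}

The algorithm starts from the only $1$-tile. It discards a tile that is not occupied, outputs a tile that is safe, and replaces every other $t$-tile by the $(2t)$-tiles that it contains. No coordinate is active for $t\ge\max_i\mu_i$, so the process stops after $\cO(\log M)$ rounds. In each round the safe tiles of the whole grid are found in $\cO(M)$ time by scanning $Q$ and the diagonals.

The output tiles are disjoint, they cover $Q$, and by Claim~\ref{cl:safe} they form guarded pairs with $B$. We group them by $t$. The first group has at most one tile. By Claim~\ref{cl:unsafe}, the number of output $(2t)$-tiles is $\cO(K_t^{1-1/d})=\cO(K_{2t}^{1-1/d})$. If their volume is $V$, then $K_{2t}=\Theta(M/V)$, which gives the stated bound.
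\end{proof}

Our main result follows by combining these lemmas.

\begin{theorem}\label{thm:main}
For every fixed $d\ge2$, the \textsc{$k$-Mismatch} problem for $d$D-strings can be solved deterministically in $\tO(N+Nk^{1/2+1/d}/M^{1/d})$ time.
\end{theorem}
\begin{proof}
We partition the set of shifts into $\prod_i\lfloor n_i/m_i\rfloor\le N/M$ boxes with sides at most $m_i$. Each of them involves a subarray of the text with sides smaller than $2m_i$. It is thus enough to solve the case $n_i<2m_i$ in $\tO(M+M^{1-1/d}k^{1/2+1/d})$ time.

We run the preprocessing of Lemma~\ref{lem:list}, compute $Q$ by Lemma~\ref{lem:filter}, and report $k+1$ for the shifts outside $Q$. For $q\in Q$, the value $\ham(q)$ is the sum of $\ham_B(q)$ over the boxes $B$ from Lemma~\ref{lem:regular}. For each $B$ we apply Lemma~\ref{lem:cover}, and then Lemma~\ref{lem:core} to every resulting pair.

There are $\cO(\log^{d+1}M)$ groups in total. Up to logarithmic factors, a group of boxes of volume $V$ costs
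\[(M/V)^{1-1/d}\big(V+\min(k,V)\sqrt V\big)=M^{1-1/d}V^{1/d}+M^{1-1/d}\cdot\min(k,V)\,V^{1/d-1/2}.\]
The first term is $\cO(M)$. In the second term we have
\[\min(k,V)\,V^{1/d-1/2}\le k^{1/2+1/d}.\]
This is immediate for $V\le k$, and for $V>k$ it holds because $1/d-1/2\le0$.
\end{proof}

\begin{corollary}
All $k$-mismatch occurrences of an $m\times m$ pattern in an $n\times n$ text, together with their Hamming distances, can be computed in $\tO(n^2+n^2k/m)$ time.
\end{corollary}

\section{A Matching Lower Bound}\label{sec:lower}

For $d\ge3$ the bound above is dominated by tiles of volume about $k$ that lie along a hypersurface. We show that this cost is inherent, by encoding the following 1D problem in such tiles.

\defproblem{Match Counting}{1D-strings $U$ and $W$ of lengths at most $\ell$ and $L$, respectively, indexed from $0$.}{For each $p\in[0,L-1]$, the number $\match(p)$ of indices $i$ for which $U[i]$ and $W[p+i]$ exist and are equal.}

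This is the text-to-pattern Hamming distances problem. It can be solved in $\tO(L\sqrt\ell)$ time~\cite{Abr}; see~\cite{CJVX} for later improvements by logarithmic factors. The \emph{combinatorial BMM conjecture} states that no combinatorial algorithm multiplies two $s\times s$ Boolean matrices in $\cO(s^{3-\varepsilon})$ time for a constant $\varepsilon>0$. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication. The reductions below only copy letters and combine answers.

\begin{lemma}\label{lem:embed}
Let $6^d\le k\le m^d/2$ and $n\ge2m$. There are integers $\ell=\Theta(k)$ and $L=\Theta(n^dk^{1/d}/m)$ with the following property. Given an instance of \textsc{Match Counting} with parameters $\ell$ and $L$, one can construct in $\cO(n^d)$ time a pattern with all sides $m$, a text with all sides $n$, and shifts $q_0,\ldots,q_{L-1}$ such that
\[\ham(q_p)=k+1-\match(p)\qquad\text{for all } p\in[0,L-1].\]
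\end{lemma}
\begin{proof}
Let $r=\lfloor k^{1/d}/6\rfloor$, $\ell=r^d$ and $t=\lfloor m/(3r)\rfloor$. Let $\one=(1,\ldots,1)$ and
\[\nu(x)=x_1+rx_2+\cdots+r^{d-1}x_d.\]
The map $\nu$ is linear, and it is a bijection from $[0,r-1]^d$ to $[0,\ell-1]$. We use three new letters: $\$$, $\#$ and a blank. We extend $U$ to the right with letters $\$$ and $W$ with letters $\#$, as far as needed.

\emph{The pattern.} We put $P[r\one+x]=U[\nu(x)]$ for $x\in[0,r-1]^d$. We also write $\$$ in $k+1-(2r)^d$ cells outside $[0,3r-1]^d$. There is room for them, since $3r\le m/2$ and $k\le m^d/2$. All other cells are blank.

\emph{The text.} We choose $\lfloor n/(2m)\rfloor^d$ disjoint cubes $o+[0,2m-1]^d$ in the text. Each of them gets one \emph{block} for every vector $a$ of non-negative integers with $a_1+\cdots+a_d=t-1$. This block occupies the box
\[o+3ra+r\one+[0,2r-1]^d.\]
The total number of blocks is $b=\Theta((n/m)^d(m/r)^{d-1})$, and we set $L=b\ell=\Theta(n^dr/m)$. We number the blocks from $0$ to $b-1$ and fill the $j$th one by setting
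\[T[o+3ra+r\one+y]=W[j\ell+\nu(y)]\qquad\text{for } y\in[0,2r-1]^d.\]
All other cells are blank.

\emph{The shifts.} Every $p\in[0,L-1]$ has the form $j\ell+\nu(z)$ with $j\in[0,b-1]$ and $z\in[0,r-1]^d$. We put $q_p=o+3ra+z$, where $o$ and $a$ describe the $j$th block.

The window of $q_p$ lies in the cube $o+[0,2m-1]^d$. Any other block $a'$ of this cube has $a'_i<a_i$ for some $i$, so in coordinate $i$ it ends before the window begins. The $j$th block lies entirely in the window. It is aligned with a part of $[0,3r-1]^d$ that contains $r\one+[0,r-1]^d$.

Thus there are exactly $k+1$ aligned pairs of cells that are not both blank: $(2r)^d$ come from the block and the rest from the additional letters $\$$. Such a pair can match only at a pattern cell $r\one+x$ with $x\in[0,r-1]^d$. There $U[\nu(x)]$ is compared with $W[j\ell+\nu(z+x)]=W[p+\nu(x)]$. Hence exactly $\match(p)$ of these pairs match.
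\end{proof}

\begin{theorem}\label{thm:lower}
Fix $d\ge2$ and real numbers $0<\alpha<d$, $\beta\ge1$ and $\varepsilon>0$. Consider the instances of \textsc{$k$-Mismatch} in which the pattern has all sides $m$, the text has all sides $n=\lfloor2m^\beta\rfloor$, and $k=\lfloor m^\alpha\rfloor$. Let $F=n^d+n^dk^{1/2+1/d}/m$ be the bound from Theorem~\ref{thm:main}.
\begin{enumerate}[(a)]
\item If these instances can be solved in $\cO(F/m^\varepsilon)$ time, then \textsc{Match Counting} with the parameters from Lemma~\ref{lem:embed} can be solved in $\cO(L\,\ell^{1/2-\varepsilon/\alpha})$ time.
\item If a combinatorial algorithm lists their $k$-mismatch occurrences, even without the distances, in $\cO(F/m^\varepsilon)$ time, then the combinatorial BMM conjecture is false.
\end{enumerate}
\end{theorem}
\begin{proof}
For unary arrays the output has size $\Omega(n^d)$, so either assumption implies $n^d=\cO(F/m^\varepsilon)$. Consequently $F=\Theta(n^dk^{1/2+1/d}/m)=\Theta(L\sqrt\ell)$. For large $m$, Lemma~\ref{lem:embed} applies and takes $\cO(F/m^\varepsilon)$ time. As $\ell=\Theta(m^\alpha)$, this proves (a).

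For (b), note that $q_p$ is a $k$-mismatch occurrence if and only if $\match(p)>0$. So we can find all $p$ with $\match(p)>0$ in $\cO(L\sqrt\ell/m^\varepsilon)$ time. We now use a reduction attributed to Indyk; see~\cite{GU}.

Let $u=\lfloor\sqrt\ell\rfloor$ and $w=\lfloor L/(3u^2)\rfloor$. Since $\alpha<d$, we have $w\ge1$ for large $m$. Let $A$ and $E_0,\ldots,E_{w-1}$ be $u\times u$ Boolean matrices, indexed from $0$. We put
\begin{align*}
U[iu+c]&=c&&\text{whenever } A[i,c]=1,\\
W[3u^2f+u^2+j(u+1)+c]&=c&&\text{whenever } E_f[c,j]=1.
\end{align*}
The remaining positions of $U$ and of $W$ are filled with two different new letters.

Consider $p=3u^2f+u^2+j(u+1)-iu$ for $i,j\in[0,u-1]$. At this position the first $u^2$ letters of $U$ are aligned with positions in $[3u^2f,3u^2(f+1)-1]$, where only $E_f$ is stored. The copies of $c$ coming from $A[i',c]$ and $E_f[c,j']$ are aligned if and only if
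\[j'(u+1)-i'u=j(u+1)-iu.\]
Reducing modulo $u$ gives $j'=j$, and then $i'=i$. Hence $\match(p)>0$ exactly when the entry $(i,j)$ of the Boolean product $AE_f$ is $1$. We obtain all $w$ products in $\cO(wu^3/m^\varepsilon)$ time.

Finally, let $s=wu$. A product of two $s\times s$ matrices reduces to $w^2$ such computations, one for each $u\times u$ block of the left matrix. The total time is $\cO(s^3/m^\varepsilon)$. We have $s=\Theta(m^\gamma)$ for the constant $\gamma=\beta d-1+\alpha/d-\alpha/2>0$, so this is $\cO(s^{3-\varepsilon/\gamma})$. Matrices of other sizes are handled by padding.
\end{proof}

\section{Final Remarks}

We solved the $k$-mismatch problem in $\tO(N+Nk^{1/2+1/d}/M^{1/d})$ time in every fixed dimension $d\ge2$, and gave a matching conditional lower bound. For cubic patterns and combinatorial algorithms, the threshold for almost linear time is therefore $k=M^{2/(d+2)}$ under the BMM conjecture. Dimension two is the critical case: there the estimate in the proof of Theorem~\ref{thm:main} is the same for all tile volumes between $k$ and $M$, and the boundary of the pattern costs only logarithmic factors.

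We did not optimize these factors. Two questions remain:
\begin{itemize}
\item Can the 2D problem be solved in $\cO(n^2)$ time for $k\le m^{1-\varepsilon}$?
\item What is the complexity of the problem for convex patterns other than boxes, such as discs?
\end{itemize}

\begin{thebibliography}{99}
\small

\bibitem{Abr} K.~Abrahamson. Generalized string matching. \emph{SIAM J. Comput.}, 16(6), 1987.

\bibitem{AB98} A.~Amir and G.~Benson. Two-dimensional periodicity in rectangular arrays. \emph{SIAM J. Comput.}, 27(1), 1998.

\bibitem{ABF} A.~Amir, G.~Benson, and M.~Farach. An alphabet independent approach to two-dimensional pattern matching. \emph{SIAM J. Comput.}, 23(2), 1994.

\bibitem{AL} A.~Amir and G.~M.~Landau. Fast parallel and serial multidimensional approximate array matching. \emph{Theor. Comput. Sci.}, 81(1), 1991.

\bibitem{ALMS} A.~Amir, G.~M.~Landau, S.~Marcus, and D.~Sokol. Two-dimensional maximal repetitions. \emph{Theor. Comput. Sci.}, 812, 2020.

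\bibitem{ALP} A.~Amir, M.~Lewenstein, and E.~Porat. Faster algorithms for string matching with $k$ mismatches. \emph{J. Algorithms}, 50(2), 2004.

\bibitem{ApB} A.~Apostolico and V.~E.~Brimkov. Fibonacci arrays and their two-dimensional repetitions. \emph{Theor. Comput. Sci.}, 237, 2000.

\bibitem{BLR} M.~Blum, M.~Luby, and R.~Rubinfeld. Self-testing/correcting with applications to numerical problems. \emph{J. Comput. Syst. Sci.}, 47(3), 1993.

\bibitem{BKW} K.~Bringmann, M.~Künnemann, and P.~Wellnitz. Few matches or almost periodicity: Faster pattern matching with mismatches in compressed texts. In \emph{SODA}, 2019.

\bibitem{CJVX} T.~M.~Chan, C.~Jin, V.~Vassilevska Williams, and Y.~Xu. Faster algorithms for text-to-pattern Hamming distances. In \emph{FOCS}, 2023.

\bibitem{CGG} P.~Charalampopoulos, P.~Gawrychowski, and S.~Ghazawi. Optimal bounds for distinct quartics. In \emph{ICALP}, 2024. arXiv:2403.06667.

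\bibitem{CKW} P.~Charalampopoulos, T.~Kociumaka, and P.~Wellnitz. Faster approximate pattern matching: A unified approach. In \emph{FOCS}, 2020.

\bibitem{CRRWZ} P.~Charalampopoulos, J.~Radoszewski, W.~Rytter, T.~Waleń, and W.~Zuba. The number of repetitions in 2D-strings. In \emph{ESA}, 2020. arXiv:2006.15999.

\bibitem{CFPSS} R.~Clifford, A.~Fontaine, E.~Porat, B.~Sach, and T.~Starikovskaya. The $k$-mismatch problem revisited. In \emph{SODA}, 2016.

\bibitem{CR} M.~Crochemore and W.~Rytter. \emph{Jewels of Stringology}. World Scientific, 2002.

\bibitem{EGGS} J.~Ellert, P.~Gawrychowski, A.~Górkiewicz, and T.~Starikovskaya. Faster two-dimensional pattern matching with $k$ mismatches. In \emph{SODA}, 2025.

\bibitem{FW} N.~J.~Fine and H.~S.~Wilf. Uniqueness theorems for periodic functions. \emph{Proc. Amer. Math. Soc.}, 16(1), 1965.

\bibitem{FP} M.~J.~Fischer and M.~S.~Paterson. String-matching and other products. In \emph{Complexity of Computation}, SIAM--AMS Proceedings 7, 1974.

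\bibitem{GP} Z.~Galil and K.~Park. Alphabet-independent two-dimensional witness computation. \emph{SIAM J. Comput.}, 25(5), 1996.

\bibitem{GGL} P.~Gawrychowski, S.~Ghazawi, and G.~M.~Landau. Lower bounds for the number of repetitions in 2D strings. In \emph{SPIRE}, 2021. arXiv:2105.14903.

\bibitem{GU} P.~Gawrychowski and P.~Uznański. Towards unified approximate pattern matching for Hamming and $L_1$ distance. In \emph{ICALP}, 2018.

\bibitem{GS} V.~S.~Grinberg and S.~V.~Sevast'yanov. Value of the Steinitz constant. \emph{Funct. Anal. Appl.}, 14(2), 1980.

\bibitem{KB} R.~Kannan and A.~Bachem. Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix. \emph{SIAM J. Comput.}, 8(4), 1979.

\bibitem{Kar} H.~Karloff. Fast algorithms for approximately counting mismatches. \emph{Inf. Process. Lett.}, 48(2), 1993.

\bibitem{KS} K.~Krithivasan and R.~Sitalakshmi. Efficient two-dimensional pattern matching in the presence of errors. \emph{Inf. Sci.}, 43(3), 1987.

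\bibitem{LV} G.~M.~Landau and U.~Vishkin. Efficient string matching with $k$ mismatches. \emph{Theor. Comput. Sci.}, 43, 1986.

\bibitem{NR} M.~Nicolae and S.~Rajasekaran. On pattern matching with $k$ mismatches and few don't cares. \emph{Inf. Process. Lett.}, 118, 2017.

\bibitem{Whi} H.~Whitney. Analytic extensions of differentiable functions defined in closed sets. \emph{Trans. Amer. Math. Soc.}, 36(1), 1934.

\end{thebibliography}

\end{document}
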